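\documentclass[11pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][]{\par\noindent{\bf Proof#1:\ }}{\hfill$\Box$\par\vskip2mm}

\newcommand{\vu}{\vec{u}}
\newcommand{\vv}{\vec{v}}
\newcommand{\Prob}[1]{{\bf P}\left(#1\right)}
\newcommand{\Expect}[1]{{\bf E}\left(#1\right)}
\newcommand{\Pl}{\Phi^{\sf plant}(n,\varrho n)}
\newcommand{\ov}[1]{\overline{#1}}
\let\vr=\varrho
\let\kp=\kappa
\let\vf=\varphi

\begin{document}
\title{A short proof of the phase transition for Local Search\\ on planted SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bulatov and Skvortsov showed that Local Search on a random planted 3-CNF with
$n$ variables passes from failure to success at clause-to-variable ratio
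$\frac76\ln n$. We give a short, self-contained proof of their theorem over its
whole range of densities. When the density grows, one application of
Hoeffding's inequality shows that almost all variables prefer their planted
values throughout any sequence of improving flips from a typical start.
Success above the threshold then follows from a first moment bound. Failure
below it follows by counting: a successful run extends to a failing run on nine
more variables in so many ways that successful runs must be rare.
\end{abstract}

\section{Introduction}

The 3-SAT problem asks for an assignment that satisfies a given conjunction of
three-literal clauses, called a 3-CNF. As the problem is NP-hard, heuristics for
it are commonly judged on random inputs. The basic hill climbing heuristic is
one for which the boundary between success and failure on planted inputs is
known exactly. Our purpose is to locate this boundary by a simpler argument.

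\paragraph{The distribution.}
Fix an assignment of $n$ variables, the \emph{planted} one. A formula from $\Pl$
consists of $m=\vr n$ clauses drawn independently and uniformly from those that
this assignment satisfies. The \emph{density} $\vr$ may depend on $n$. An event
holds \emph{whp} if its probability tends to~1 as $n\to\infty$. Planted formulas
of large constant density can be solved whp by a spectral method
\cite{Flaxman}, which follows the approach of Alon and Kahale \cite{AK} to
planted colorings.

\paragraph{The algorithm.}
A flip of one variable is \emph{improving} if it strictly decreases the number
of unsatisfied clauses. Local Search (LS) begins at a uniformly random
assignment and performs a uniformly random improving flip for as long as there
is one. Koutsoupias and Papadimitriou \cite{KP} proved that such a search
succeeds at linear density. The threshold for LS was found by Bulatov and
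Skvortsov \cite{BS}. Later, Doerr, Neumann and Sutton \cite{DNS} and Buzdalov
and Doerr \cite{BD} analyzed related evolutionary algorithms at logarithmic
density, without determining a sharp constant.

\paragraph{Our contribution.}
We give a new proof of the main theorem of \cite{BS}.

\begin{theorem}[Bulatov and Skvortsov]\label{the:main}
Let $\kp$ and $c$ be positive constants, and run LS on a formula from $\Pl$.\\[1mm]
(1) If $\kp>\frac76$ and $\vr\ge\kp\ln n$, then whp the output satisfies the
formula.\\[1mm]
(2) If $\kp<\frac76$ and $c\le\vr\le\kp\ln n$, then whp the output does not
satisfy the formula.
\end{theorem}

The only earlier proof we know is that of \cite{BS}; our comparisons refer to its
arXiv version. Its harder half is part~(2). There, small obstructions called
caps are found by the second moment method, and LS is coupled with an idealized
descent by a supermartingale argument. The formula is then conditioned on the
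positions of a family of caps, to make these independent of the rest of the run.

Two observations let us drop all of these steps. First, a run can be cut into a
bounded number of phases, each changing a small fraction of the variables, and a
single property of the formula controls every possible phase. This works for any
choice of improving flips, and serves both parts of the theorem. Second, we need
not find an obstruction in the given formula. We \emph{add} one, on new
variables, in a way that does not disturb the run. If LS succeeded often, the
failing runs so produced would have total probability greater than~1. One
inequality obtained in this way covers both bounded and growing densities.

Several ingredients come from \cite{BS}: summing the votes of clauses over a set
of variables, the cap, the use of variables that the algorithm examines late, and
the remark that a lead of two votes survives the addition of a clause. A union
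bound over assignments showing that most moves point towards the planted solution
appears both in \cite{BS} and in \cite{BD}. Passing to a small connected set of
wrong variables is standard for planted problems \cite{AK,Flaxman}. Our counting
argument is a form of the switching method (see \cite{HM}), applied to formulas
together with their runs.

Section~2 contains the definitions and the lemma on phases. Sections~3 and~4
prove parts (1) and (2) of Theorem~\ref{the:main}, respectively.

\section{Preliminaries}

\paragraph{SAT.}
By symmetry we take the planted assignment to be all ones. Thus a \emph{clause}
is a disjunction of three literals on distinct variables, at least one of them
positive, and there are $N=7\binom n3$ possible clauses. A formula $\vf$ from
$\Pl$ is a sequence of $m=\vr n$ independent uniform clauses. Clauses of $\vf$
are always counted with multiplicity.

\paragraph{Local search.}
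An assignment with no improving flip is a \emph{local minimum}. It is
\emph{proper} if it leaves a clause unsatisfied. Given an assignment $\vu$, the
\emph{margin} $\Delta_x(\vu)$ of a variable $x$ is the number of clauses
satisfied when $x$ is set to~1, minus the number satisfied when $x$ is set to~0,
all other variables being as in $\vu$. A clause contributes $+1$ to the margin if
it contains the literal $x$ and its other two literals are false. It contributes
$-1$ if it contains $\ov x$ and its other two literals are false, and 0 otherwise.
Flipping $x$ is improving exactly when $u_x=0$ and $\Delta_x(\vu)>0$, or $u_x=1$
and $\Delta_x(\vu)<0$.

A \emph{descent} is a sequence of assignments, each obtained from the previous one
by an improving flip. A variable is \emph{steady} in a descent if its margin is at
least~2 at every assignment of the descent. A steady variable is never flipped
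from 1 to~0, and it ends with value~1 if the descent ends in a local minimum.

\paragraph{Random formulas.}
We use Hoeffding's inequality \cite{Hoeffding}: if $X$ is a sum of $m$ independent
random variables, each with values in an interval of length $b$, then
$\Prob{X\le\Expect X-t}\le e^{-2t^2/(mb^2)}$ for all $t\ge0$.

\begin{lemma}\label{lem:steady}
Let $\vr\to\infty$ and $s=\lceil n\vr^{-1/3}\rceil$. Whp a formula from $\Pl$ has
the following property: in every descent that starts with at least $n/3$ ones, all
but at most $201s=o(n)$ variables are steady.
\end{lemma}

\begin{proof}
For an assignment $\vu$ and a set $F$ of variables put
$$
W_x(\vu,F)=\Delta_x(\vu)-\#\{\text{clauses of $\vf$ involving $x$ and a variable of }F\setminus\{x\}\}.
$$
The contribution of a clause to the margin of $x$ varies by at most~1 over all
assignments. Hence $\Delta_x(\vv)\ge W_x(\vu,F)$ whenever $\vv$ agrees with $\vu$
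outside $F$. We first show that whp
\begin{quote}
$(*)$ for every $\vu$ with at least $n/3$ ones and every $F$ with $|F|\le n/200$,
fewer than $s$ variables $x$ have $W_x(\vu,F)\le1$.
\end{quote}

Fix such $\vu$ and $F$, and add up the contributions of all $N$ possible clauses to
$\Delta_x(\vu)$. For each pair of variables $a,b$ other than $x$, exactly one choice
of signs makes both their literals false. Completing this pair of literals by $x$
and by $\ov x$ gives contributions that cancel, except when $u_a=u_b=1$: then
$(\ov x,\ov a,\ov b)$ is not a clause, and $+1$ remains. So the total is at least
$n^2/18-O(n)$. At most $7|F|n$ possible clauses involve $x$ and a variable of
$F\setminus\{x\}$. For large $n$, the expected contribution of a random clause to
$W_x(\vu,F)$ is therefore at least
$$
\frac{n^2/18-7n^2/200-O(n)}{7n^3/6}\ge\frac1{60n}.
$$
For a fixed set $S$ of $s$ variables, $\sum_{x\in S}W_x(\vu,F)$ is thus a sum of $m$
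independent terms in $[-6,3]$, and its expectation is at least $\vr s/60$. By
Hoeffding's inequality it is at most $s$ with probability at most
$e^{-\Omega(\vr s^2/n)}\le e^{-\Omega(\vr^{1/3}n)}$. A union bound over the at most
$8^n$ triples $(\vu,F,S)$ gives $(*)$.

Now assume $(*)$, and cut the descent into \emph{phases}. A phase is complete as soon
as $f=\lfloor n/200\rfloor$ distinct variables have been flipped in it, and the next
phase starts from its last assignment. Suppose a phase starts at $\vu$ with at least
$n/3$ ones, and let $F$ be the set of variables flipped in it. All its assignments
agree with $\vu$ outside $F$, so by $(*)$ fewer than $s$ variables are not steady in
this phase. The steady members of $F$ go from 0 to~1 and stay there. A complete phase
therefore increases the number of ones by at least $f-2s\ge n/300$. By induction every
phase starts with at least $n/3$ ones, and at most 200 phases are complete. There are
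at most 201 phases in all, and the lemma follows.
\end{proof}

The initial assignment of LS whp has at least $n/3$ ones. So if $\vr\to\infty$, whp all
but $o(n)$ variables are steady in the run of LS.

\section{Success of Local Search}

By Lemma~\ref{lem:steady}, LS stops close to the planted assignment. It remains to rule
out proper local minima there. We first extract a set of variables with two simple
properties from any such minimum, and then show that whp no small set has them.

For a set $K$ of variables, let $A(K)$ be the number of clauses $(x,\ov a,\ov b)$ of
$\vf$ with $x\in K$ and $a,b\notin K$. Let $D(K)$ be the number of clauses with exactly
two variables in $K$, plus twice the number with three variables in $K$.

\begin{lemma}\label{lem:witness}
The set of zeros of a proper local minimum $\vu$ contains a set $K$ with
$$
|K|\ge2,\qquad D(K)\ge|K|-1,\qquad D(K)\ge A(K).
$$
\end{lemma}

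\begin{proof}
Join two zeros of $\vu$ by an edge if they occur in a common clause. Take an
unsatisfied clause and a variable $z$ that occurs in it positively. Then $z$ is a zero;
let $K$ be its connected component. If we insert the clauses one at a time, a clause
with $j\ge1$ variables in $K$ reduces the number of components on $K$ by at most $j-1$.
Hence $D(K)\ge|K|-1$.

Since $\vu$ is a local minimum, $\sum_{x\in K}\Delta_x(\vu)\le0$. Suppose a clause
contributes $-1$ to $\Delta_x(\vu)$ for some $x\in K$. Then $\ov x$ is its only true
literal, so it contributes to no other margin. It also has a false positive literal,
and so a second variable in $K$. Thus there are at most $D(K)$ negative contributions
to the sum, and consequently at most $D(K)$ positive ones.

Each clause counted by $A(K)$ makes a positive contribution, because its variables
$a,b$ share a clause with $x$, lie outside $K$, and so have value~1. Hence
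$A(K)\le D(K)$. The unsatisfied clause we started from contributes $+1$ to
$\Delta_z(\vu)$, so $D(K)\ge1$ and $|K|\ge2$.
\end{proof}

\begin{proposition}\label{pro:minima}
If $\kp>\frac76$ and $\vr\ge\kp\ln n$, there is a constant $\delta>0$ such that whp a
formula from $\Pl$ has no proper local minimum with at most $\delta^2n$ zeros.
\end{proposition}

\begin{proof}
Choose $0<\delta<\frac12$ so that $\beta=\frac37-5\delta$ satisfies $2\beta\kp>1$. Fix
a set $K$ of size $\ell$ with $2\le\ell\le\delta^2n$, and write $q=\ell/n$, $A=A(K)$,
$D=D(K)$. A random clause has exactly two variables in $K$ with probability at most
$3q^2$, and three with probability at most $q^3$. It is counted by $A$ with probability
$$
\frac{\ell\binom{n-\ell}2}N\ge\frac37q(1-q)^2\ge\frac37q(1-\delta).
$$
These three events are disjoint and the clauses are independent, so
$$
\Expect{(\delta/q)^D\delta^A}\le
\Bigl(1+3\delta q+\delta^2q-\tfrac37q(1-\delta)^2\Bigr)^m
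\le(1-\beta q)^m\le e^{-\beta\vr\ell}.
$$
If $D\ge A$ and $D\ge\ell-1$, then
$(\delta/q)^D\delta^A\ge(\delta^2/q)^D\ge(\delta^2/q)^{\ell-1}$. By Markov's inequality
this has probability at most $(q/\delta^2)^{\ell-1}e^{-\beta\vr\ell}$. There are at most
$(e/q)^\ell$ sets of size $\ell$, and $\delta^2/q\le n$. So the probability that some
set of size at most $\delta^2n$ has the properties in Lemma~\ref{lem:witness} is at most
$$
n\sum_{\ell\ge2}\bigl(e\delta^{-2}n^{-\beta\kp}\bigr)^\ell=O(n^{1-2\beta\kp})=o(1).
$$
\end{proof}

\begin{proof}[ of Theorem~\ref{the:main}(1)]
LS ends in a local minimum, where all steady variables equal~1. By
Lemma~\ref{lem:steady} this minimum whp has $o(n)$ zeros, and by
Proposition~\ref{pro:minima} it is whp not proper.
\end{proof}

\section{Failure of Local Search}

We compare LS on $n$ variables with LS on $n+9$ variables, where the extra variables
form a trap. Proposition~\ref{pro:insertion} turns this comparison into an upper bound
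on the probability of success. Part~(2) of the theorem then follows by choosing
parameters.

It is convenient to run LS in continuous time. Give each variable a uniform initial
value and a Poisson clock of rate~1, all independent. When the clock of $x$ rings, flip
$x$ if this is improving. The next variable to be flipped is uniform among the
improving ones, so the resulting descent is distributed as a run of LS. We call a random
planted formula together with the initial values and clocks an \emph{experiment}.
Given $T\ge0$, a variable is \emph{ready} if it is steady in the run and its clock rings
during $[0,T]$. A ready variable has value~1 at all times from $T$ on.

For a tuple $Y=(y_1,\dots,y_9)$ of distinct variables, the \emph{trap} on $Y$ is the list
of clauses
$$
(y_1,\ov y_3,\ov y_4),\qquad(y_2,\ov y_1,\ov y_5),\qquad
(y_3,\ov y_6,\ov y_7),\qquad(y_4,\ov y_8,\ov y_9).
$$
The first two have the shape of a cap from \cite{BS}. The assignment $(0,0,1,\dots,1)$ of
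$Y$ violates only the first clause. Flipping $y_1$, $y_3$ or $y_4$ repairs it but violates
the second, third or fourth clause, respectively. So this assignment is a local minimum
of the trap.

\begin{proposition}\label{pro:insertion}
Let $n\ge3$, $0<\vr\le n$ and $T\ge0$, and let $k\ge0$ and $g\ge2k$ be integers. Let $p$
be the probability that, in the experiment on $\Pl$, LS finds a solution and at least
$g$ variables are ready. Put $N'=7\binom{n+9}3$ and $\lambda=61\binom{g-2k}2m/N'$. Then,
for an absolute constant $C$ and with the convention $0^0=1$,
\begin{equation}\label{eq:insertion}
p\cdot\frac{\lambda^k}{k!}\le\frac{C\,(k+4)^3\,e^{9T+27\vr}}{n\vr^4}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the \emph{large} experiment, which has $n+9$ variables and $m+k+4$ clauses. For
each tuple $Y$ of nine distinct variables, let $\mathcal E_Y$ be the event that the
following hold.
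\begin{itemize}
\item[(a)] Exactly $m$ clauses avoid $Y$. These clauses, with the initial values and
clocks of the $n$ variables outside $Y$, form a \emph{small} experiment in which LS finds
a solution and at least $g$ variables are ready. Below, ``ready'' refers to this small
experiment.
\item[(b)] The other clauses are, in some order, the four clauses of the trap on $Y$ and
$k$ \emph{links}. A link is a clause on one variable of $Y$ and two ready variables that
has a positive literal other than $y_1$ and $y_2$. No ready variable occurs in two links.
\item[(c)] The initial values on $Y$ are $(0,0,1,\dots,1)$, and no clock of $Y$ rings
during $[0,T]$.
\end{itemize}

\emph{The run on $\mathcal E_Y$.}
We show by induction over the rings that the large run never changes $Y$ and agrees with
the small run outside $Y$. Suppose the clock of $x\notin Y$ rings. If $x$ is in no link,
it has the same margin in both runs and is treated in the same way. If $x$ is in a link,
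its margin is at least~2 in the small run and hence at least~1 in the large run. So in
both runs it has value~1 after the ring. Now suppose the clock of $y\in Y$ rings. This
happens after time $T$, when all ready variables equal~1, so every link is satisfied.
Flipping $y$ then gains nothing on the links, and it gains nothing on the trap. Thus $y$
is not flipped, and the induction is complete.

The small run finds a solution. Hence the large run ends with exactly one unsatisfied
clause, namely the first clause of the trap on $Y$.

\smallskip
\emph{The events overlap little.}
Fix an outcome in $\mathcal E_Y$, and suppose it also lies in $\mathcal E_{Y'}$. The
traps on $Y$ and $Y'$ have the same first clause, since it is the only clause left
unsatisfied. Each of the other three clauses of the trap on $Y'$ shares a variable with
it, and so is among the $k+4$ clauses that meet $Y$. A trap determines its tuple up to
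exchanging $y_6$ with $y_7$ and $y_8$ with $y_9$. So every outcome lies in at most
$4(k+4)^3$ of the events, and
\begin{equation}\label{eq:upper}
\sum_Y\Prob{\mathcal E_Y}\le4(k+4)^3.
\end{equation}

\emph{The probability of $\mathcal E_Y$.}
There are $(m+k+4)!/(m!\,k!)\ge m^{k+4}/k!$ ways to choose a position in the formula for
each trap clause and a set of $k$ positions for the links. Different choices give disjoint
events. Fix one choice. The other $m$ clauses avoid $Y$ with probability $(N/N')^m$. Given
this, the small experiment is distributed as the experiment on $\Pl$, so it satisfies (a)
with probability~$p$.

Now condition on a small experiment that satisfies (a). The trap positions receive the
right clauses with probability $(N')^{-4}$. Each pair of ready variables lies in
$9\cdot7-2=61$ possible links. So, when the link positions are filled in order, each has
at least $61\binom{g-2k}2$ admissible values out of $N'$. Finally, (c) holds independently
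with probability $2^{-9}e^{-9T}$. Altogether,
\begin{equation}\label{eq:lower}
\Prob{\mathcal E_Y}\ge p\cdot\left(\frac N{N'}\right)^m\left(\frac m{N'}\right)^4
\frac{\lambda^k}{k!}\cdot2^{-9}e^{-9T}.
\end{equation}
We have $N'/N\le(1+\frac9{n-2})^3$, so $(N/N')^m\ge e^{-27m/(n-2)}=\Omega(e^{-27\vr})$.
Also $m/N'=\Omega(\vr/n^2)$, and there are at least $n^9$ tuples $Y$. Summing
(\ref{eq:lower}) over $Y$ and comparing with (\ref{eq:upper}) gives (\ref{eq:insertion}).
\end{proof}

\begin{proof}[ of Theorem~\ref{the:main}(2)]
By passing to subsequences, we may assume that $\vr$ either is bounded or tends to
infinity.

If $\vr$ is bounded, take $T=k=g=0$. Then $p$ is the probability that LS finds a solution.
Since $\vr\ge c$, inequality (\ref{eq:insertion}) gives $p=O(1/n)$.

If $\vr\to\infty$, take $T=\ln\vr$. The expected number of clocks that are silent during
$[0,T]$ is $n/\vr=o(n)$. By Markov's inequality and Lemma~\ref{lem:steady}, there is an
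integer $g=(1-o(1))n$ such that whp at least $g$ variables are ready. So LS finds a
solution with probability at most $p+o(1)$. Take $k=\lfloor\frac{183}7\vr\rfloor$, which is
$O(\ln n)$. Then
$$
\lambda=(1+o(1))\,\frac{61\cdot(n^2/2)\cdot\vr n}{7n^3/6}=(1+o(1))\,k,
$$
and Stirling's formula gives $\lambda^k/k!=e^{(183/7+o(1))\vr}$. Moreover
$C(k+4)^3e^{9T}\vr^{-4}=e^{o(\vr)}$. Since $27-\frac{183}7=\frac67$, inequality
(\ref{eq:insertion}) yields
$$
p\le\frac{e^{(6/7+o(1))\vr}}n\le n^{\frac67\kp-1+o(1)},
$$
which tends to~0 because $\kp<\frac76$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AK}
N.~Alon and N.~Kahale.
A spectral technique for coloring random 3-colorable graphs.
{\em SIAM J. Comput.}, 26(6):1733--1748, 1997.

\bibitem{BS}
A.~A. Bulatov and E.~S. Skvortsov.
Phase transition for Local Search on planted SAT.
arXiv:0811.2546, 2008. Conference version in {\em Mathematical Foundations of Computer
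Science 2015}, Springer.

\bibitem{BD}
M.~Buzdalov and B.~Doerr.
Runtime analysis of the $(1+(\lambda,\lambda))$ genetic algorithm on random satisfiable
3-CNF formulas.
In {\em GECCO}, 2017. arXiv:1704.04366.

\bibitem{DNS}
B.~Doerr, F.~Neumann, and A.~M. Sutton.
Time complexity analysis of evolutionary algorithms on random satisfiable $k$-CNF formulas.
{\em Algorithmica}, 78(2):561--586, 2017.

\bibitem{Flaxman}
A.~Flaxman.
A spectral technique for random satisfiable 3CNF formulas.
In {\em SODA}, pages 357--363, 2003.

\bibitem{HM}
M.~Hasheminezhad and B.~D. McKay.
Combinatorial estimates by the switching method.
{\em Contemporary Mathematics}, 531:209--221, 2010.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{KP}
E.~Koutsoupias and C.~H. Papadimitriou.
On the greedy algorithm for satisfiability.
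{\em Inform. Process. Lett.}, 43(1):53--55, 1992.

\end{thebibliography}

\end{document}
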